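\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Inference on the jump rate of a piecewise-deterministic Markov process without the curse of dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ jumps of a piecewise-deterministic Markov process on $\R^d$ and ask what can be learned about its jump rate $\lambda$ when $\lambda$ itself is hard to estimate. The transition kernel has a density, which is either known or smooth. Suppose that $\lambda$ is $s$-H\"older along the flow and merely measurable across it. We prove that an integral of $F(\lambda)$, with $F$ continuous, can be estimated with vanishing minimax risk only if $F$ is a polynomial of degree at most three. In degree $k\le3$, $k<2s+2$, the minimax rate is $n^{-(2s+2-k)/(4s+3)}$ in every dimension. In particular, the integrated square error of a given estimator can be evaluated at a dimension-free rate. For $s$-H\"older jump rates and a known kernel, we show that the minimax rate of goodness-of-fit testing is $\min\{n^{-2s/(4s+d)},n^{-s/(4s+3)}\}$, and we find the exact cost of not knowing the kernel. Finally, honest confidence balls adapt from smoothness $s$ to smoothness $s'$ if and only if $s'\le\max\{2s,\,sd/(2s+3)\}$.
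\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A piecewise-deterministic Markov process (PDMP) follows a flow $\Phi$, is interrupted at a state-dependent rate $\lambda$ or on reaching a boundary, and restarts from a point drawn from a kernel $\Q$ \cite{Davis}. In applications $\lambda$ describes when a cell divides, when a bacterium tumbles or when a crack becomes unstable. It is usually the characteristic that one wants to learn.

\smallskip

Nonparametric estimation of $\lambda$ is best understood in dimension one \cite{DHKR,Fujii,Krell}, where Krell and Schmisser \cite{KS} obtained an adaptive estimator that is minimax up to a logarithm. For general state spaces, Aza\"is, Dufour and G\'egout-Petit \cite{ADG} estimated the density of the inter-jumping times. Aza\"is and Muller-Gueudin \cite{AM} then built a family of kernel estimators of $\lambda$ on $\R^d$ and proposed to select the one with least asymptotic variance. These approaches are reviewed and compared in \cite{AD}.

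\smallskip

The work \cite{AM} is our starting point, and it raises two questions that it does not settle. First, how large is the error of the estimator that has been selected? Cross-validation gives an integrated square error only up to an unknown additive term. Second, can the data confirm or refute a proposed jump rate? In the bacterial example of \cite{AM}, constancy of $\lambda$ is judged by comparing nine local estimates, and tens of thousands of jumps are needed in dimension three. We know of no minimax theory for either question in a PDMP.

\smallskip

In density, regression and white noise models, both questions suffer from the curse of dimensionality. For an $s$-smooth function of $d$ variables, the minimax rate of testing is $n^{-2s/(4s+d)}$ \cite{IS}. A squared norm cannot be estimated faster than $n^{-4s/(4s+d)}$ \cite{BR,BM}. Honest confidence balls adapt only up to smoothness $2s$ \cite{BN,CL,RV}. In binary regression without smoothness, even the length of confidence intervals cannot tend to zero \cite{Barber}. One would expect the same limits for a PDMP, since each piece of trajectory carries a single jump and there are no replicates.

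\smallskip

We show that this expectation is wrong, and we determine the limits that hold instead. Theorem \ref{theo:F} concerns jump rates with no regularity across the flow. The first three moments of $\lambda$ can then be estimated, at exact minimax rates that do not depend on $d$ (the third requires $s>1/2$). No other continuous function of $\lambda$ has an estimable integral. Theorem \ref{theo:test} gives the minimax rate of testing in every dimension. For $s$-H\"older rates and a known kernel, it equals the classical rate when $d\le4s+6$ and stops deteriorating afterwards. If the kernel is unknown and has a $C^r$ density, a third regime appears, in which $r-1$ takes the place of $s$. Theorem \ref{theo:ball} gives the exact range of adaptation of confidence balls, which grows linearly with $d$.

\smallskip

The mechanism is selection. Among the pieces of trajectory that have lasted for some time, those lying where $\lambda$ is large are under-represented. A PDMP reaches the same state at many different times since its last jump, and the comparison of these times reveals the dispersion of $\lambda$ without locating it. That heterogeneity lowers an observed hazard is a classical fact \cite{Proschan}. It underlies tests for neglected heterogeneity \cite{Lancaster} and the identification of frailty models \cite{ER}. In our setting the heterogeneity changes along the flow and has no proportional structure. We also borrow the observation of Gin\'e and Nickl \cite{GN} that a correlation of two functions adds their regularities, the weighting by a known design density \cite{RR}, Ingster's random-sign priors \cite{IS}, and the construction of confidence balls by risk estimation \cite{RV}. The lower bounds of Theorem \ref{theo:F} rest on random profiles whose mean survival function can be computed exactly.

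\smallskip

Section \ref{sec:2} describes the model and the assumptions. The procedures and the main results are in Section \ref{sec:3}. Section \ref{sec:4} summarizes the computation and gives two examples. All proofs are collected in Appendices \ref{app:A} to \ref{app:D}.

\section{Problem formulation}\label{sec:2}

\paragraph{List of notations:} For $s>0$ and $p=\lceil s\rceil-1$, $\|f\|_{C^s}$ is the largest of the sup-norms of the derivatives of $f$ of order at most $p$ and of the $(s-p)$-H\"older constants of those of order $p$. We put $\|f\|_{C^0}=\sup|f|$. The norm and inner product of $L^2([0,1]^d)$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. Unnamed constants $C$ may change from line to line. They depend on the fixed parameters, but not on $n$ or on the unknown characteristics. We write $a_n\asymp b_n$ when $a_n/b_n$ is bounded above and below. Throughout, $d\ge2$ and $n\ge2$.

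\subsection{Definition and notation}

The process lives in an open set $E\subset\R^d$, and its flow $\Phi$ is known. From a post-jump location $Z_i$, it follows the flow for a time $S_{i+1}$, assumed finite. This time has hazard $\lambda(\Phi(Z_i,t))$ until the flow meets $\partial E$, where a jump is forced. The process then jumps from $Z_{i+1}^-=\Phi(Z_i,S_{i+1})$ to $Z_{i+1}\sim\Q(Z_{i+1}^-,\cdot)$. We observe $W_i=(Z_i,S_{i+1})$ for $0\le i\le n$. The law of $Z_0$ is arbitrary. We set $\F_i=\sigma(W_0,\dots,W_i)$, so that $Z_i^-$ is $\F_{i-1}$-measurable.

\smallskip

We study $\lambda$ on a \emph{tube} $\T\subset E$. This is the image of a smooth embedding $\Psi$ of $[0,1]\times[0,1]^{d-1}$ such that
$$\Phi(\Psi(u,y),t)=\Psi(u+t,y)\qquad\text{whenever } u,\,u+t\in[0,1].$$
For a smooth flow, every point that is not an equilibrium lies inside a tube, after a change of the time unit. We identify $\T$ with $[0,1]^d$, and write $z+t=(u+t,y)$ for $z=(u,y)$. For a bounded function $g$ on $\T$, let
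$$G_g(z,t)=\exp\Big(-\int_0^t g(z+t')\,\ud t'\Big),\qquad 0\le t\le1-u .$$
Given $\F_{i-1}$ and $Z_i=z\in\T$, the time $S_{i+1}$ has density $\lambda(z+t)G_\lambda(z,t)$ on $(0,1-u)$.

\subsection{Assumptions}

Fix $L>0$, $s>0$ and $0\le\sigma\le s$. The class $\Hc(s,\sigma)$ consists of the measurable jump rates $\lambda\ge0$ such that, on $\T$,
$$\sup_y\|\lambda(\cdot,y)\|_{C^s}\le L\qquad\text{and}\qquad\sup_u\|\lambda(u,\cdot)\|_{C^\sigma}\le L .$$
Thus $\Hc(s,0)$ imposes no regularity across the flow. The usual H\"older ball is $\Hc(s)=\{\lambda\ge0:\|\lambda\|_{C^s(\T)}\le L\}$, which is contained in $\Hc(s,s)$. Nothing is required of $\lambda$ outside $\T$. An element of one of these classes is called \emph{interior} if its infimum on $\T$ is positive and it satisfies the same bounds with a smaller $L$.

\smallskip

To remove edge effects, fix an integer $m\ge s+2$ and set
$$\varpi(u)=u(1-u),\qquad\omega=\varpi^m\one_{[0,1]},\qquad\|f\|_\omega=\|\omega f\|_2 .$$
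The norm $\|\cdot\|_\omega$ dominates the $L^2$ norm on every shorter tube, up to a constant.

\begin{hyp}\label{hyp:Q}
There are constants $0<q_-<1<q_+$ such that, for every $x\in\overline E$, the restriction of $\Q(x,\cdot)$ to $\T$ has a density $q(x,\cdot)$ with values in $[q_-,q_+]$.
\end{hyp}

\noindent Under this assumption we consider two settings.
\begin{itemize}
\item[(K)] The density $q$ is known. It need not be continuous.
\item[(U$_r$)] The kernel is unknown, and $\sup_x\|q(x,\cdot)\|_{C^r(\T)}\le q_+$ for a given $r>0$.
\end{itemize}
Upper bounds hold uniformly over all such kernels and all initial laws. Lower bounds are worst-case statements: in (K) they are proved for the kernel $\Q_*$ that draws uniformly from $\T$. They use one more condition, which is not needed for the upper bounds.

\begin{hyp}\label{hyp:return}
A flow line that leaves $\T$ does not come back to $\T$.
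\end{hyp}

\begin{rem}\label{rem:sub}
For the upper bounds, it suffices that the conditions on $q(x,\cdot)$ hold for $x$ in a known set $A$, provided $\prob(Z_1^-\in A\,|\,Z_0)\ge p>0$ uniformly. One keeps only the pairs $W_i$ with $Z_i^-\in A$. They form a Markov chain to which the proofs apply unchanged, and there are at least $pn/2$ of them outside an event of exponentially small probability.
\end{rem}

\section{Inference procedures}\label{sec:3}

\subsection{Moments of the jump rate}

Let $g\in\Hc(s,0)$ be a given function, for example $0$ or an estimator computed from earlier data. Put $\delta=\lambda-g$ and
$$I_k=\int_\T\omega^2\delta^k,\qquad k=1,2,3 .$$
In particular $I_2=\|\lambda-g\|_\omega^2$ is the integrated square error of $g$. To a weight $a(z,t)$ that vanishes unless $z\in\T$ and $0\le t<1-u$, we associate the residual
\begin{equation}\label{eq:D}
D_a(z,S)=\frac{a(z,S)}{G_g(z,S)}-\int_0^S\frac{a(z,t)\,g(z+t)}{G_g(z,t)}\,\ud t .
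\end{equation}
Let $M=\lceil2s\rceil+2$. For $j=0,1,2$, choose a bounded function $K_j$ supported in $[0,1]$ with $\int t^iK_j(t)\,\ud t=j!\,\one_{\{i=j\}}$ for $0\le i\le M$. Set $K_{j,h}(t)=h^{-j-1}K_j(t/h)$ and $K_{-1,h}=0$. With $h=n^{-1/(4s+3)}$, define for $z=(u,y)\in\T$
\begin{equation}\label{eq:ak}
a_k(z,t)=(-1)^{k-1}\omega(u+t)\big[\omega(u)K_{k-1,h}(t)+\omega'(u)K_{k-2,h}(t)\big].
\end{equation}
In (K), our estimator is
\begin{equation}\label{eq:Ihat}
\widehat I_k=\frac1n\sum_{i=1}^n\frac{D_{a_k}(W_i)}{q(Z_i^-,Z_i)},
\end{equation}
where a term is zero if $Z_i\notin\T$. In (U$_r$), we average over the second half of the sample and replace $q(Z_i^-,Z_i)$ by $\widehat\nu(Z_i)$. Here $\widehat\nu$ is an estimator, computed from the first half, of the invariant density of the post-jump locations (see Appendix \ref{ss:up}). The statistic \eqref{eq:Ihat} smooths in time only, and it is linear in the data even for $k=2,3$.

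\begin{prop}\label{prop:mom}
Assume {\rm(K)}, or {\rm(U$_r$)} with $r\ge(2s+1)d$. For $k\in\{1,2,3\}$ with $k<2s+2$ and all $\lambda,g\in\Hc(s,0)$,
$$\E\big[(\widehat I_k-I_k)^2\big]^{1/2}\le C\,n^{-\frac{2s+2-k}{4s+3}} .$$
In {\rm(K)}, the constant $C$ does not depend on $d$.
\end{prop}

These rates are optimal, and no other integral of this type can be estimated. For a continuous $F:[0,L]\to\R$, let
$$I_F(\lambda)=\int_\T F(\lambda)\,\omega^2,\qquad\mathcal R_n(F)=\inf_{\widehat I}\,\sup\,\E\big[(\widehat I-I_F(\lambda))^2\big]^{1/2}.$$
The supremum is over $\lambda\in\Hc(s,0)$, over the initial law and, in (U$_r$), over the kernel.

\begin{theo}\label{theo:F}
Assume {\rm(K)}, or {\rm(U$_r$)} with $r\ge(2s+1)d$.
\begin{enumerate}
\item If $F$ is a polynomial of degree $k\in\{1,2,3\}$ and $k<2s+2$, then
$\mathcal R_n(F)\asymp n^{-\frac{2s+2-k}{4s+3}}$.
\item If $F$ is not a polynomial of degree at most $3$, then $\inf_n\mathcal R_n(F)>0$. The same is true if $F$ has degree $3$ and $s<1/2$.
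\end{enumerate}
\end{theo}
\begin{proof}
Proposition \ref{prop:mom} and Theorem \ref{theo:F} are proved in Appendix \ref{app:B}.
\end{proof}

\begin{rem}
The following computation explains the number three. For smooth $\delta$, the first four derivatives of $t\mapsto G_\delta(z,t)$ at $0$ are, up to total derivatives along the flow,
$$-\delta,\qquad\delta^2,\qquad-\delta^3,\qquad\delta^4-(\partial_u\delta)^2 .$$
The fourth moment is thus confounded with the roughness of $\delta$. The only case that Theorem \ref{theo:F} leaves open is $k=3$ with $s=1/2$.
\end{rem}

\subsection{Optimal goodness-of-fit tests}

We test the hypothesis that $\lambda=g$ on $\T$. Three exponents are involved:
$$\gamma_1=\frac{2}{4+\frac1s+\frac{d-1}\sigma},\qquad\gamma_2=\frac{s}{4s+3},\qquad\gamma_3=\frac{2(r-1)_+}{4(r-1)_++d},$$
with $\gamma_1=0$ when $\sigma=0$. The first is the classical one, and equals $2s/(4s+d)$ when $\sigma=s$. Set
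$$\gamma^{\rm K}=\max\{\gamma_1,\gamma_2\},\qquad\gamma^{\rm U}=\max\{\gamma_1,\min\{\gamma_2,\gamma_3\}\}.$$

\begin{theo}\label{theo:test}
Let $g\in\Hc(s,\sigma)$ and $\alpha\in(0,1)$. In {\rm(K)}, let $\gamma=\gamma^{\rm K}$. In {\rm(U$_r$)}, assume that $\sigma=s$ or $r\ge s+1$, and let $\gamma=\gamma^{\rm U}$.
\begin{enumerate}
\item There are a constant $C$ and a test of level $\alpha$ that has power at least $1-\alpha$ at every $\lambda\in\Hc(s,\sigma)$ with $\|\lambda-g\|_\omega\ge Cn^{-\gamma}$.
\item If $g$ is interior, there is $c>0$ such that, for large $n$, every test against $\{\lambda\in\Hc(s,\sigma):\|\lambda-g\|_\omega\ge cn^{-\gamma}\}$ has worst-case error probabilities whose sum is at least $1-\alpha$.
\end{enumerate}
When $\sigma=s$, both statements also hold with $\Hc(s)$ in place of $\Hc(s,s)$.
\end{theo}
\begin{proof}
See Appendix \ref{app:C}.
\end{proof}

\begin{rem}
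With a known kernel, the classical rate is beaten exactly when $(d-1)/\sigma>4+5/s$. This happens in every dimension $d\ge2$ if $\sigma$ is small, and for $d>4s+6$ if $\sigma=s$. In the latter case, an unknown kernel gives three regimes. The rate is classical for $r\le s+1$. It is $n^{-\gamma_3}$ for $s+1\le r\le1+sd/(4s+6)$. For larger $r$, it is the dimension-free rate $n^{-s/(4s+3)}$.
\end{rem}

\subsection{How large is the error of an estimator?}

The next two results show that the error of a given $g$ can be read from the data. The first compares with the classical lower bound $n^{-4s/(4s+d)}$ for a squared norm.

\begin{cor}
Assume {\rm(K)}, or {\rm(U$_r$)} with $r\ge(2s+1)d$. If $d\ge4s+6$ and $g$ is interior to $\Hc(s)$, the minimax rate for estimating $\|\lambda-g\|_\omega^2$ over $\Hc(s)$ is $n^{-2s/(4s+3)}$.
\end{cor}
\begin{proof}
The upper bound is Proposition \ref{prop:mom}. Here $\gamma=\gamma_2$, so a faster estimator would give a test contradicting Theorem \ref{theo:test}.
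\end{proof}

\begin{prop}\label{prop:cert}
Assume {\rm(K)}, or {\rm(U$_r$)} with $r\ge(2s+1)d$, and let $\alpha\in(0,1)$. For each $g\in\Hc(s,\sigma)$ there is a statistic $\widehat\varrho(g)$ such that, for all $\lambda\in\Hc(s,\sigma)$,
$$\prob\Big(\|\lambda-g\|_\omega\le\widehat\varrho(g)\le C\big(\|\lambda-g\|_\omega+n^{-\gamma^{\rm K}}\big)\Big)\ge1-\alpha .$$
The constant $C$ does not depend on $g$.
\end{prop}
\begin{proof}
See Appendix \ref{ss:cert}.
\end{proof}

Let $s'>s$ and $\alpha\in(0,1/3)$. We call a sequence of random $\|\cdot\|_\omega$-balls \emph{honest and adaptive} if each of the following holds with probability at least $1-\alpha$, uniformly over the class mentioned:
\begin{itemize}
\item on $\Hc(s)$, the ball contains $\lambda$;
\item on $\Hc(s)$, its radius is at most $Cn^{-s/(2s+d)}$;
\item on $\Hc(s)\cap\Hc(s')$, its radius is at most $Cn^{-s'/(2s'+d)}$.
\end{itemize}

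\begin{theo}\label{theo:ball}
Assume {\rm(K)}, or {\rm(U$_r$)} with $r\ge(2s+1)d$. Honest and adaptive confidence balls exist if and only if
$$s'\le\max\Big\{2s,\ \frac{sd}{2s+3}\Big\}.$$
\end{theo}
\begin{proof}
See Appendix \ref{app:D}.
\end{proof}

\begin{rem}
The condition $r\ge(2s+1)d$ comes from a simple plug-in step, and we do not claim that it is sharp. Our procedures use the smoothness indices. Singular kernels, such as deterministic fragmentation, are not covered.
\end{rem}

\section{Algorithm and examples}\label{sec:4}

\subsection{Evaluation of the error}

Suppose that the kernel is known, and that $g\in\Hc(s,0)$ has been fitted on a first block of jumps by any method. On the next $n$ jumps, one proceeds as follows.
\begin{itemize}
\item Express the post-jump locations that fall in $\T$ in the coordinates $(u,y)$.
\item With $h=n^{-1/(4s+3)}$, compute the residuals \eqref{eq:D} for the weight $a_2$ in \eqref{eq:ak}.
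\item Average them as in \eqref{eq:Ihat}. The result estimates $\|\lambda-g\|_\omega^2$.
\end{itemize}
Each jump requires only integrals along one flow line, and the average can be updated as the data arrive. No neighbors in $\R^d$ are searched for.

\subsection{TCP-like process}

The first example of \cite{AM} has $E=(0,1)^2$ and $\Phi(x,t)=(x_1+t,x_2)$. Its kernel has density proportional to $z_1(1-z_1)^{2/x_1-1}z_2(1-z_2)$. Every closed rectangle of $E$ with sides parallel to the axes is a tube, after a change of time unit. If $\lambda\le2$, Remark \ref{rem:sub} applies with $A=\{x_1\ge1/2\}$ and $p=e^{-1}$, and the densities are uniformly smooth on the rectangle. Suppose that $\lambda$ is Lipschitz in the window size $x_1$ and depends on the network quality $x_2$ in an arbitrary measurable way. Then, without knowledge of the kernel, square errors are estimated at rate $n^{-2/7}$ and deviations of size $n^{-1/7}$ are detected.

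\subsection{Survival data with delayed entry}

If $\Q(x,\cdot)$ does not depend on $x$, the pairs $W_i$, $i\ge1$, are independent. They describe individuals with covariates $y$, who enter a study at age $u$ and have hazard $\lambda(\cdot,y)$. All our results therefore apply to hazard regression with left truncation. When the law of $(u,y)$ is known and satisfies Assumption \ref{hyp:Q}, a hazard model can be tested at a rate that does not depend on the number of covariates.

\appendix

\section{Ergodicity and residuals}\label{app:A}

We write $\E_z$ for the expectation over the inter-jumping time $S$ that starts from $z$. All upper bounds below hold conditionally on $\F_0$. By the Markov property, they also hold for a later block of data, conditionally on the past.

\begin{lem}\label{lem:erg}
The chain $(Z_i)$ has a unique invariant law. On $\T$ it has a density $\nu$ with values in $[q_-,q_+]$, and $\|\nu\|_{C^r}\le q_+$ in {\rm(U$_r$)}. Let $\psi(z,t)$ vanish for $z\notin\T$, and put
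$$\bar\psi=\int_\T\nu(z)\,\E_z[\psi(z,S)]\,\ud z,\qquad V=\int_\T\E_z[\psi(z,S)^2]\,\ud z .$$
Then, for $j\ge0$ and $N\ge1$,
$$\E\Big[\Big(\frac1N\sum_{i=j+1}^{j+N}\psi(W_i)-\bar\psi\Big)^2\,\Big|\,\F_j\Big]\le\frac{CV}N .$$
\end{lem}
\begin{proof}
The kernel $\mathcal P$ of $(Z_i)$ dominates $q_-$ times the uniform law on $\T$. By Doeblin's theorem \cite[Chapter 16]{MT}, $\mathcal P^l(x,\cdot)$ is within $(1-q_-)^l$ of the invariant law in total variation. The density $\nu$ is a mixture of the functions $q(x,\cdot)$, and inherits their bounds.

We have $\E[\psi(W_i)^2|\F_{i-1}]\le q_+V$. Hence $\psi_1(x)=\E[\psi(W_1)|Z_0=x]$ is bounded by $(q_+V)^{1/2}$, and its invariant mean is $\bar\psi$. For $l\ge i+2$, $\E[\psi(W_l)|\F_i]=\E[\mathcal P^{l-i-2}\psi_1(Z_{i+1})|\F_i]$. So, for all $l>i$,
$$\big|\E[\psi(W_l)|\F_i]-\bar\psi\big|\le CV^{1/2}(1-q_-)^{l-i}.$$
On expanding the square, the term of index $(i,l)$ is at most $CV(1-q_-)^{|l-i|}/N^2$. Summing gives the result.
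\end{proof}

\begin{lem}\label{lem:res}
For $z\in\T$,
$$\E_z[D_a]=\int a(z,t)\,\delta(z+t)\,G_\delta(z,t)\,\ud t,\qquad\E_z[D_a^2]\le C\int a(z,t)^2\,\ud t .$$
\end{lem}
\begin{proof}
On $(0,1-u)$, $S$ has density $\lambda G_\lambda$ and survival function $G_\lambda$. Since $G_\lambda/G_g=G_\delta$, the two terms of \eqref{eq:D} have means $\int a\lambda G_\delta$ and $\int agG_\delta$. The second bound follows from $0\le\lambda,g\le L$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Proposition \ref{prop:mom} and Theorem \ref{theo:F}}\label{app:B}

\subsection{Sketch of the proof}

Along a flow line, $G_\delta$ is the product of a function of the starting point and a function of the end point. The mean residual is therefore a cross-correlation, which is about twice as regular as $\delta$. Its derivatives at $0$ give the moments. For the lower bounds, we draw an independent random profile on each of many thin slabs of flow lines. The data then see only the mean survival function of the profile. We construct different laws of profiles with equal, or nearly equal, mean survival functions.

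\subsection{Doubling of the regularity}

\begin{lem}\label{lem:double}
Let $\delta\in C^s[0,1]$ and $\varphi(u)=\int_0^u\delta$. Let $p\in C^{s+1}(\R)$ vanish outside $[0,1]$, and set
$$J_p(t)=\int p(u)\,\omega(u+t)\,\delta(u+t)\,e^{\varphi(u)-\varphi(u+t)}\,\ud u .$$
For $j\in\{0,1,2\}$ with $j<2s+1$, the function $J_p$ is $j$ times differentiable, and for $h\le1$,
\begin{equation}\label{eq:bias}
\Big|\int K_{j,h}(t)J_p(t)\,\ud t-J_p^{(j)}(0)\Big|\le Ch^{2s+1-j}.
\end{equation}
Here $C$ depends on $\delta$ and $p$ only through bounds on their norms. Moreover,
\begin{equation}\label{eq:der}
J_p(0)=\int p\,\omega\delta,\qquad-J_p'(0)=\int(p'+p\delta)\,\omega\delta ,
\end{equation}
and, if $s>1/2$,
\begin{equation}\label{eq:der2}
J_\omega''(0)=\int\big(\omega^2\delta^3+\omega\omega'\delta^2+\omega\omega''\delta\big).
\end{equation}
\end{lem}
\begin{proof}
Put $A=pe^{\varphi}$ and $B=\omega\delta e^{-\varphi}$, extended by zero. Then $A\in C^{s+1}(\R)$, $B\in C^s(\R)$, and
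$$J_p(t)=\int A(u)B(u+t)\,\ud u=\frac1{2\pi}\int\overline{\widehat A(\xi)}\,\widehat B(\xi)\,e^{i\xi t}\,\ud\xi .$$
For $R\ge1$, the finite difference of $B$ of order $\lceil s\rceil$ and step $1/R$ has $L^2$ norm at most $CR^{-s}$. By Plancherel's identity, $\int_{R\le|\xi|\le2R}|\widehat B|^2\le CR^{-2s}$. The same argument for $A$ gives
\begin{equation}\label{eq:dyad}
\int_{R\le|\xi|\le2R}|\widehat A\,\widehat B|\le CR^{-2s-1}.
\end{equation}
We may thus differentiate $j$ times under the Fourier integral. The moment conditions on $K_j$ imply
$$\Big|\int K_{j,h}(t)e^{i\xi t}\,\ud t-(i\xi)^j\Big|\le C|\xi|^j\min\{1,|h\xi|^{M+1-j}\}.$$
The frequencies $|\xi|\le1$ contribute $O(h^{M+1-j})$ to \eqref{eq:bias}. Summing \eqref{eq:dyad} over dyadic $R$, and using $j<2s+1<M+1$, gives \eqref{eq:bias}.

Formulas \eqref{eq:der} follow from $J_p(t)=\int A(v-t)B(v)\,\ud v$. If $\delta$ is smooth, then
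$$J_\omega''(0)=\int A''B=\int(\omega''+2\omega'\delta+\omega\delta'+\omega\delta^2)\,\omega\delta ,$$
and $\int\omega^2\delta\delta'=-\int\omega\omega'\delta^2$. This is \eqref{eq:der2}. In general, approximate $\delta$ by smooth functions in $C^{s_0}$, where $1/2<s_0<\min\{s,1\}$. By \eqref{eq:dyad} with $s_0$ in place of $s$, both sides of \eqref{eq:der2} are continuous for this convergence.
\end{proof}

\subsection{Upper bounds}\label{ss:up}

Since $m\ge s+2$, Lemma \ref{lem:double} applies to $p=\omega$ and to $p=\omega'$. By \eqref{eq:der} and \eqref{eq:der2},
$$\int\omega^2\delta=J_\omega(0),\qquad\int\omega^2\delta^2=-J_\omega'(0)-J_{\omega'}(0),\qquad\int\omega^2\delta^3=J_\omega''(0)+J_{\omega'}'(0).$$
Apply these identities and \eqref{eq:bias} to $\delta(\cdot,y)$, and integrate over $y$. With Lemma \ref{lem:res}, we get
\begin{equation}\label{eq:mean}
\Big|\int_\T\E_z[D_{a_k}]\,\ud z-I_k\Big|\le Ch^{2s+2-k},\qquad\int_\T\E_z[D_{a_k}^2]\,\ud z\le Ch^{1-2k}.
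\end{equation}

In (K), the $i$-th term of \eqref{eq:Ihat} has conditional mean $\int_\T\E_z[D_{a_k}]\,\ud z$ given $\F_{i-1}$. This mean is deterministic, and the conditional second moment is at most $Ch^{1-2k}/q_-$. The centered terms are martingale differences, so
$$\E(\widehat I_k-I_k)^2\le C\big(h^{4s+4-2k}+n^{-1}h^{1-2k}\big)\le Ch^{4s+4-2k}.$$
No constant depends on $d$.

In (U$_r$), let $N=\lfloor n/2\rfloor$. Consider the piecewise polynomials of degree $\lceil r\rceil$ on a regular grid of mesh of order $n^{-1/(2r+d)}$. Let $\widehat\nu$ be the projection density estimator on this space, computed from $Z_1,\dots,Z_N$ and truncated to $[q_-,q_+]$. Lemma \ref{lem:erg}, applied to each basis function, gives
$$\E\|\widehat\nu-\nu\|_2^2\le Cn^{-2r/(2r+d)}\le Ch^{4s+2},$$
where the last inequality uses $r\ge(2s+1)d$. Now apply Lemma \ref{lem:erg} given $\F_N$, with $\psi=D_{a_k}/\widehat\nu$. Since $|\E_z[D_{a_k}]|\le Ch^{1-k}$, the mean $\bar\psi$ differs from $\int_\T\E_z[D_{a_k}]\,\ud z$ by at most $Ch^{1-k}\|\widehat\nu-\nu\|_2$. With \eqref{eq:mean}, this gives the same bound as in (K).

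Proposition \ref{prop:mom} is proved. Taking $g=0$ and a linear combination of the $\widehat I_j$, $j\le k$, gives the upper bound in Theorem \ref{theo:F}.

\subsection{Lower bounds}

We take $\Q=\Q_*$ and $Z_0$ uniform on $\T$, so that the $W_i$ are i.i.d. Outside $\T$ the jump rate is fixed.

\paragraph{Elementary profiles.} Let $\Pi_c$ be the point mass at the constant function $c\in(0,L)$. For $j\ge1$ and $0<\vartheta\le1/2$, put $\xi_j=\pi j/2$ and $\theta_j=\vartheta\xi_j^{-s-1}$. Let $\Pi_{c,j}$ be the law of
$$\ell(u)=c-\frac{\ud}{\ud u}\log\big(1+\theta_j\cos(\xi_ju+\Theta)\big),\qquad\Theta\text{ uniform on }[0,2\pi].$$
We have $\|\ell-c\|_{C^s}\le C\vartheta$, uniformly in $j$. If $C\vartheta\le\min\{c,L-c\}$, then $\ell\ge0$ and $\|\ell\|_{C^s}\le L$, and we call the law \emph{admissible}. So is every $\Pi_c$.

These laws are stationary in $u$. For each of them, define
$$G_\Pi(t)=\E_\Pi\exp\Big(-\int_u^{u+t}\ell\Big),\qquad\Pi(F)=\E_\Pi F(\ell(u)),$$
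and extend both notations linearly to summable signed combinations. Let $X$ be uniform on $[0,2\pi]$, and put $\kappa_j=(1-\theta_j^2)^{-1/2}-1\ge\theta_j^2/2$. Then
$$\E\frac1{1+\theta_j\cos X}=1+\kappa_j,\qquad\E\frac{\theta_j\cos X}{1+\theta_j\cos X}=-\kappa_j,\qquad\E\frac{\sin X}{1+\theta_j\cos X}=0 .$$
This yields the exact formula
\begin{equation}\label{eq:exact}
G_{\Pi_{c,j}}(t)=e^{-ct}\,\E\frac{1+\theta_j\cos(X+\xi_jt)}{1+\theta_j\cos X}=e^{-ct}\big[1+\kappa_j(1-\cos\xi_jt)\big].
\end{equation}
Under $\Pi_{c,j}$, the variable $\ell(u)-c$ is symmetric. An integration by parts gives
\begin{equation}\label{eq:var}
\E(\ell(u)-c)^2=\xi_j^2\,\E\frac{\theta_j^2\sin^2X}{(1+\theta_j\cos X)^2}=\kappa_j\xi_j^2 .
\end{equation}

Let $R$ be smooth, even and $4$-periodic, with $R(0)=0$. Its cosine series can be written $R(t)=\sum_{j\ge1}R_j(1-\cos\xi_jt)$. Define
$$\Sigma_R=\sum_{j\ge1}\frac{R_j}{\kappa_j}\,(\Pi_{c,j}-\Pi_c).$$
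This combination has total mass zero. The sum of the absolute values of its coefficients is at most $C\vartheta^{-2}\sum_j|R_j|j^{2s+2}$. By \eqref{eq:exact}, \eqref{eq:var} and symmetry,
\begin{equation}\label{eq:SigmaR}
G_{\Sigma_R}(t)=e^{-ct}R(t),\qquad\Sigma_R(F)=\tfrac12F''(c)R''(0)\quad\text{if $F$ is a polynomial of degree at most $3$}.
\end{equation}

\begin{lem}\label{lem:two}
Let $\Sigma=\sum_ix_i\Pi_i$ be a countable combination of admissible laws, with $\sum x_i=0$ and $\sum|x_i|\le B$. There are $c_0,c_1>0$, depending only on $L$ and $m$, such that
$$nB^{-2}\int_0^1G_\Sigma'(t)^2\,\ud t\le c_0\qquad\Longrightarrow\qquad\mathcal R_n(F)\ge c_1|\Sigma(F)|/B .$$
\end{lem}
\begin{proof}
Define two probability laws
$$\Pi^\pm=B^{-1}\sum_ix_i^\pm\,\Pi_i+\Big(1-B^{-1}\sum_ix_i^+\Big)\Pi_{L/2}.$$
Their difference is $\Sigma/B$, and both give weight at least $1/2$ to $\Pi_{L/2}$. Cut $\T$ into $N$ equal slabs according to the first coordinate of $y$. On each slab set $\lambda(u,y)=\ell(u)$, with an independent $\ell\sim\Pi^\pm$. This defines two priors on $\Hc(s,0)$.

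Fix $n$ and let $N\to\infty$. By the law of large numbers, $I_F(\lambda)\to\Pi^\pm(F)\int\omega^2$ in probability. Outside an event of probability at most $(n+1)^2/N$, the points $Z_0,\dots,Z_n$ lie in different slabs. The law of the data therefore converges in total variation to $P_\pm^{\otimes(n+1)}$. Under $P_\pm$, $Z$ is uniform and $S$ has survival function $G_{\Pi^\pm}$ on $[0,1-u]$. By Assumption \ref{hyp:return}, the law of $S$ given $Z$ and $\{S>1-u\}$ is the same under $P_+$ and $P_-$.

On $[0,1]$, both $G_{\Pi^-}$ and $-G_{\Pi^-}'$ are bounded below by a constant that depends only on $L$. As $G_\Sigma(0)=0$, we obtain
$$\chi^2(P_+,P_-)\le CB^{-2}\Big(\int_0^1G_\Sigma'^2+\sup_{[0,1]}G_\Sigma^2\Big)\le CB^{-2}\int_0^1G_\Sigma'^2 .$$
For small $c_0$, the two product laws are within $1/2$ in total variation.

Put $\Delta=|\Sigma(F)|B^{-1}\int\omega^2$. Given an estimator, decide for the prior whose limit value of $I_F$ is nearer. Under one of the priors, this decision is wrong with probability at least $1/4-o(1)$. The estimation error then exceeds $\Delta/4$ with probability at least $1/4-o(1)$. Hence $\mathcal R_n(F)\ge\Delta/8$.
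\end{proof}

Fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[3/2,\infty)$.

\paragraph{Polynomials of degree $k\in\{1,2,3\}$.} Take $c=L/2$, $\eta=L/8$ and a fixed admissible $\vartheta$. The combination $\Sigma_0=\sum_{i=0}^k(-1)^i\binom ki\Pi_{c+i\eta}$ satisfies
$$G_{\Sigma_0}(t)=e^{-ct}(1-e^{-\eta t})^k,\qquad\Sigma_0(F)=(-\eta)^kF^{(k)}\neq0 .$$
For $h\le1/2$, let $R$ be the even $4$-periodic function equal on $[0,2]$ to
$$(1-e^{-\eta t})^k\,\big(1-\chi(t/h)\big)\,\chi(t).$$
It is smooth and vanishes near $0$. Set $\Sigma=\Sigma_0-\Sigma_R$. By \eqref{eq:SigmaR}, $\Sigma(F)=\Sigma_0(F)$, and on $[0,1]$,
$$G_\Sigma(t)=e^{-ct}(1-e^{-\eta t})^k\chi(t/h).$$
It follows that $\int_0^1G_\Sigma'^2\le Ch^{2k-1}$.

Leibniz's rule gives $\int_{-2}^2|R^{(l)}|\le C_lh^{k+1-l}$ for every $l\ge k+1$. Use this with $l=k+1$ and with some $l>\max\{2s+3,k+1\}$. Then $|R_j|\le Cj^{-k-1}\min\{1,(jh)^{k+1-l}\}$, and so
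$$\sum_j|R_j|j^{2s+2}\le\begin{cases}Ch^{k-2s-2}&\text{if }k<2s+2,\\ C&\text{if }k>2s+2.\end{cases}$$
In the first case, apply Lemma \ref{lem:two} with $B=Ch^{k-2s-2}$. Its condition reads $nh^{4s+3}\le c_0'$, and we get $\mathcal R_n(F)\ge c_1'n^{-(2s+2-k)/(4s+3)}$. The second case is $k=3$, $s<1/2$. There $B$ is a constant and $h$ can be taken arbitrarily small, so $\inf_n\mathcal R_n(F)>0$.

\paragraph{Other functions.} Assume that $\inf_n\mathcal R_n(F)=0$. By Lemma \ref{lem:two}, $\Sigma(F)=0$ for every admissible combination $\Sigma$ of mass zero such that $G_\Sigma=0$ on $[0,1]$. Let $0<c-\eta<c+\eta<L$. Let $R$ be the even $4$-periodic function equal to $(\cosh\eta t-1)\chi(t)$ on $[0,2]$, and put
$$\Sigma^{c}=\tfrac12\Pi_{c+\eta}+\tfrac12\Pi_{c-\eta}-\Pi_c-\Sigma_R .$$
By \eqref{eq:SigmaR}, $G_{\Sigma^c}=0$ on $[0,1]$. Hence $\Sigma^c(F)=0$ for all small $\vartheta$, locally uniformly in $c$.

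Changing $c$ only adds a constant to all the profiles. Therefore $\Sigma^c(F_1)=0$ also holds when $F_1$ is the convolution of $F$ with a smooth function of sufficiently small support. Taylor's formula, \eqref{eq:var} and the bound $|\ell-c|\le C\vartheta$ give
$$(\Pi_{c,j}-\Pi_c)(F_1)=\kappa_j\xi_j^2\big(\tfrac12F_1''(c)+O(\vartheta)\big),$$
uniformly in $j$. Since $\sum_j R_j\xi_j^2=R''(0)=\eta^2$, letting $\vartheta\to0$ yields
$$F_1(c+\eta)+F_1(c-\eta)-2F_1(c)=\eta^2F_1''(c).$$
This holds for all small $\eta$, so $F_1''''(c)=0$. On every compact subinterval of $(0,L)$, $F$ is thus a uniform limit of polynomials of degree at most $3$. By continuity, $F$ is such a polynomial on $[0,L]$. Theorem \ref{theo:F} is proved.

\section{Proof of Proposition \ref{prop:cert} and Theorem \ref{theo:test}}\label{app:C}

In this appendix $f=\omega\delta$, so that $\|\lambda-g\|_\omega=\|f\|_2$.

\subsection{Quadratic statistics}

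Fix $\tau\in(0,1/2]$. For $e\in L^2(\T)$, define the weight
$$a^e(z,t)=\frac{e(z+t)\,\omega(u+t)}{\tau\varpi(u+t)}\,\one_{\{0\le t\le\tau\varpi(u+t),\ u+t<1\}}.$$
Write $v_\theta=v-\theta\tau\varpi(v)$. By Lemma \ref{lem:res} and the change of variable $v=u+t$, the invariant mean of $D_{a^e}$ is $\langle e,\mu\rangle$, where
\begin{equation}\label{eq:pi}
\mu=f\pi,\qquad\pi(v,y)=\int_0^1\nu(v_\theta,y)\,G_\delta\big((v_\theta,y),v-v_\theta\big)\,\ud\theta .
\end{equation}
The function $\pi$ takes its values in $[q_-e^{-L},q_+e^L]$. Moreover, $\int_\T\E_z[D_{a^e}^2]\,\ud z\le C\|e\|_2^2/\tau$.

Let $Y_1(e)$ and $Y_2(e)$ be the averages of $D_{a^e}(W_i)$ over $1\le i\le N$ and over $N<i\le n$, where $N=\lfloor n/2\rfloor$. Let $\Gamma$ be a nonnegative self-adjoint operator of finite rank, with orthonormal eigenvectors $e_l$ and eigenvalues $\Gamma_l$. Put
$$U_\Gamma=\sum_l\Gamma_l\,Y_1(e_l)Y_2(e_l),\qquad A_\Gamma=\langle\mu,\Gamma\mu\rangle,\qquad\|\Gamma\|_{\rm HS}^2=\sum_l\Gamma_l^2 .$$

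\begin{lem}\label{lem:U}
With probability at least $1-\alpha$, we have $|U_\Gamma-A_\Gamma|\le A_\Gamma/2+C\|\Gamma\|_{\rm HS}/n$, where $C$ depends on $\alpha$ and $\tau$.
\end{lem}
\begin{proof}
The function $e^*=\sum_l\Gamma_lY_1(e_l)e_l$ is $\F_N$-measurable, and
$$U_\Gamma-A_\Gamma=\big[Y_2(e^*)-\langle e^*,\mu\rangle\big]+\big[Y_1(\Gamma\mu)-\langle\Gamma\mu,\mu\rangle\big].$$
By Lemma \ref{lem:erg}, the brackets have second moments at most $C\,\E\|e^*\|_2^2/n$ and $C\|\Gamma\mu\|_2^2/n$. The same lemma gives $\E\|e^*\|_2^2\le2\|\Gamma\mu\|_2^2+C\|\Gamma\|_{\rm HS}^2/n$. As $\|\Gamma\mu\|_2^2\le\|\Gamma\|_{\rm HS}A_\Gamma$, we obtain
$$\E(U_\Gamma-A_\Gamma)^2\le C\big(\|\Gamma\|_{\rm HS}^2/n^2+A_\Gamma\|\Gamma\|_{\rm HS}/n\big).$$
We conclude with the inequalities of Chebyshev and Young.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cert}}\label{ss:cert}

If $\gamma^{\rm K}=\gamma_2$, take $\widehat\varrho=(\widehat I_2+Cn^{-2\gamma_2})_+^{1/2}$ with $C$ large. The claim follows from Proposition \ref{prop:mom} and Chebyshev's inequality.

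It remains to attain the exponent $\gamma_1$ when $\sigma>0$. We use only Assumption \ref{hyp:Q} for this. Let $\rho=n^{-\gamma_1}$ and $\tau=1/2$. Take a regular grid with mesh of order $\rho^{1/s}$ in $u$ and of order $\rho^{1/\sigma}$ in $y$. Let $P$ be the orthogonal projection on the functions that are polynomials of degree at most $\lceil s\rceil$ in each variable on each cell. Its rank is of order $\rho^{-1/s-(d-1)/\sigma}$, so $\|P\|_{\rm HS}/n\le C\rho^2$.

The operator $P$ is the product of a projection in $u$ and a projection in $y$. Taylor's formula in each group of variables gives $\|f-Pf\|_2\le C\rho$. Hence
$$\|P\mu\|_2\|Pf\|_2\ge\langle f\pi,Pf\rangle\ge q_-e^{-L}\|Pf\|_2^2-C\rho\|Pf\|_2 .$$
It follows that $C^{-1}\|f\|_2-C\rho\le A_P^{1/2}\le C\|f\|_2$. By Lemma \ref{lem:U}, the statistic $\widehat\varrho=C'\big((U_P)_+^{1/2}+\rho\big)$ has the required property for $C'$ large.

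\subsection{Upper bounds for testing}

Whenever the above construction attains the exponent $\gamma$, we reject if $\widehat\varrho(g)>Cn^{-\gamma}$. This settles (K), and also (U$_r$) when $\gamma^{\rm U}=\gamma_1$. The remaining case is (U$_r$) with $\gamma=\min\{\gamma_2,\gamma_3\}>\gamma_1$. Then $r\ge s+1$, because $\sigma=s$ and $r<s+1$ would imply $\gamma_3<\gamma_1$. Put $\rho=n^{-\gamma}$.

\paragraph{A linear statistic.} Let $T$ be the average of $D_a(W_i)$, $1\le i\le n$, with
$$a(z,t)=-\omega(u)\,\omega(u+t)\,K_{1,h}(t),\qquad h=n^{-1/(4s+3)}.$$
Apply Lemma \ref{lem:double} with $p=\nu(\cdot,y)\,\omega$, and then Lemmas \ref{lem:erg} and \ref{lem:res}. With $b=\partial_u(\nu\omega)$, we get
\begin{equation}\label{eq:T}
\E\Big(T-\int_\T\nu f^2-\langle b,f\rangle\Big)^2\le C\big(h^{4s}+n^{-1}h^{-3}\big)\le C\rho^4 .
\end{equation}
The unknown term $\langle b,f\rangle$ could cancel the signal. We control it by a second statistic.

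\paragraph{Reduction to a smooth function.} Put $\nu_\tau(v,y)=\int_0^1\nu(v_\theta,y)\,\ud\theta$ and $\beta=b/\nu_\tau$. Since $\nu_\tau\ge q_-$ and $\omega$ is a polynomial on $[0,1]$, we have $\|\beta\|_{C^{r-1}}\le C$. By \eqref{eq:pi},
$$|\pi-\nu_\tau|(v,y)\le C\tau\varpi(v)\int_0^1|\delta(v_\theta,y)|\,\ud\theta .$$
We also have $|b|\le C\varpi^{m-1}$ and $\varpi(v_\theta)\ge\varpi(v)/2$. Therefore
$$|\beta(\pi-\nu_\tau)|(v,y)\le C\tau\int_0^1|f(v_\theta,y)|\,\ud\theta ,$$
with $C$ independent of $\tau$. The map $v\mapsto v_\theta$ is a bijection of $[0,1]$ with derivative at least $1/2$, so $\|\beta(\pi-\nu_\tau)\|_2\le C\tau\|f\|_2$. Now $\langle\beta,\mu\rangle-\langle b,f\rangle=\langle\beta(\pi-\nu_\tau),f\rangle$. We can thus fix $\tau$ so small that
\begin{equation}\label{eq:absorb}
\big|\langle b,f\rangle-\langle\beta,\mu\rangle\big|\le\tfrac12q_-\|f\|_2^2 .
\end{equation}

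\paragraph{A weak norm.} Define $r_0$ by $2r_0/(4r_0+d)=\gamma$. Then $0<r_0\le r-1$, and $r_0<d/4$ because $\gamma<1/4$. Choose $r_1\in(r_0,d/4)$, and an integer $J\ge0$ with $2^{-Jr_0}\asymp\rho$. Let $P_j$ be the projection on piecewise polynomials of degree at most $\lceil r_0\rceil$ on the dyadic cubes of side $2^{-j}$, and let $P_{-1}=0$. Take
$$\Gamma=\sum_{j=0}^J4^{-jr_1}(P_j-P_{j-1}),\qquad\text{so that}\qquad\|\Gamma\|_{\rm HS}\le C2^{J(d/2-2r_1)}.$$
Since $\|\beta-P_j\beta\|_2\le C2^{-jr_0}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:weak}
|\langle\beta,\mu\rangle|\le C2^{J(r_1-r_0)}A_\Gamma^{1/2}+C\rho\|f\|_2 .
\end{equation}

\paragraph{The test.} Reject if $T>C_1\rho^2$ or $U_\Gamma>C_1\|\Gamma\|_{\rm HS}/n$. Under the null hypothesis, $f=\mu=0$. By \eqref{eq:T} and Lemma \ref{lem:U}, the level is at most $\alpha$ for $C_1$ large.

Under any $\lambda$ in the class, with probability at least $1-\alpha$, the deviation in \eqref{eq:T} is at most $C\rho^2$ and the conclusion of Lemma \ref{lem:U} holds. Suppose that the test accepts on this event. Then $A_\Gamma\le C\|\Gamma\|_{\rm HS}/n$, and
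$$2^{J(r_1-r_0)}A_\Gamma^{1/2}\le C\,2^{-Jr_0}\,2^{Jd/4}\,n^{-1/2}\le C\rho^2 .$$
Combining \eqref{eq:T}, \eqref{eq:absorb} and \eqref{eq:weak}, we find $\frac12q_-\|f\|_2^2\le C\rho^2+C\rho\|f\|_2$. Hence $\|f\|_2\le C\rho$, which proves the first statement of Theorem \ref{theo:test}.

\subsection{Lower bounds for testing}

Let $P_0$ be the law of one pair $(Z,S)$ under $\lambda=g$ and $\Q=\Q_*$. In all the models below, $Z_0$ is drawn from the kernel, so the pairs are i.i.d.

Divide $\T$ into boxes of side $h_1$ in $u$ and $h_2$ in $y$. Each has volume $V=h_1h_2^{d-1}$. Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with integral zero, and let $\psi_j$ be its rescaled copy on box $j$. For independent uniform signs $\varsigma=(\varsigma_j)$ and a small $\varepsilon>0$, set
$$\zeta=\varepsilon h_1\sum_j\varsigma_j\psi_j,\qquad\lambda_\varsigma=g-\partial_u\log(1+\zeta)\ \text{ on }\T,\qquad\xi=\zeta-\frac{\partial_u\zeta}g .$$
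Outside $\T$, let $\lambda_\varsigma=g$. The difference $\lambda_\varsigma-g$ has $C^s$ norm at most $C\varepsilon h_1^{-s}$ in $u$, and $C^\sigma$ norm at most $C\varepsilon h_2^{-\sigma}$ in $y$. If $h_1=h_2$, its $C^s(\T)$ norm is at most $C\varepsilon h_1^{-s}$. For small $h_1$, we also have $\|\lambda_\varsigma-g\|_\omega\ge\varepsilon/C$.

Note that $G_{\lambda_\varsigma}(z,t)=G_g(z,t)\,(1+\zeta(z+t))/(1+\zeta(z))$, and that $\zeta$ vanishes at $u=1$. Set $\xi(Z+S)=0$ if $S\ge1-u$. By Assumption \ref{hyp:return}, the likelihood ratio of one pair with respect to $P_0$ is
\begin{align}
\Lambda_\varsigma&=\frac{1+\xi(Z+S)}{1+\zeta(Z)}&&\text{if the kernel is }\Q_*,\label{eq:LR1}\\
\Lambda_\varsigma&=1+\xi(Z+S)&&\text{if the kernel has density }1+\zeta\text{ on }\T.\label{eq:LR2}
\end{align}

\paragraph{The divergence.} In both cases, $|\Lambda_\varsigma-1|\le C\varepsilon$. Changing the sign $\varsigma_j$ changes $\Lambda_\varsigma$ only when $Z$ or $Z+S$ lies in box $j$. This event has $P_0$-probability at most $(1+L)V$. Let $\varsigma'$ be an independent copy of $\varsigma$, and put
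$$H=E_{P_0}\big[(\Lambda_\varsigma-1)(\Lambda_{\varsigma'}-1)\big].$$
This is a function of $2/V$ independent signs, with differences bounded by $C\varepsilon^2V$. The bounded differences inequality \cite{McD} states that a function $H$ of independent variables, with differences bounded by $c_i$, satisfies $\E e^{t(H-\E H)}\le\exp(t^2\sum c_i^2/8)$. The $\chi^2$ divergence of the mixture from $P_0^{\otimes(n+1)}$ therefore satisfies
\begin{equation}\label{eq:chi}
1+\chi^2=\E(1+H)^{n+1}\le\exp\big((n+1)\,\E H+Cn^2\varepsilon^4V\big).
\end{equation}
Here $\E H=E_{P_0}(\bar\Lambda-1)^2$, where $\bar\Lambda$ is the average of $\Lambda_\varsigma$ over the signs.

\paragraph{Known kernel.} Consider \eqref{eq:LR1}. If $Z$ and $Z+S$ are not in the same box, the numerator is independent of the denominator and has mean one. Then $\bar\Lambda=1+O(\varepsilon^2h_1^2)$. If they are in the same box, which has probability at most $Lh_1$, then
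$$\bar\Lambda=\frac{1-\xi(Z+S)\,\zeta(Z)}{1-\zeta(Z)^2}=1+O(\varepsilon^2h_1),$$
an expression that does not depend on the sign of that box. Hence $\E H\le C\varepsilon^4h_1^3$.

Take $\rho=n^{-\gamma^{\rm K}}$, $\varepsilon=c\rho$, $h_1\asymp\rho^{1/s}$ and $h_2\asymp\rho^{1/\sigma}$. If $\sigma=0$, take $h_2=n^{-2}$. Since $g$ is interior, every $\lambda_\varsigma$ belongs to the class for small $c$. We have
$$n\varepsilon^4h_1^3\le Cc^4\quad\text{because }\gamma^{\rm K}\ge\gamma_2,\qquad n^2\varepsilon^4V\le Cc^4\quad\text{because }\gamma^{\rm K}\ge\gamma_1 .$$
By \eqref{eq:chi}, $\chi^2$ is as small as we wish for small $c$. The sum of the error probabilities of any test is at least $1-\sqrt{\chi^2}/2$. This proves the lower bound in (K). The same bound holds in (U$_r$), which contains $\Q_*$.

\paragraph{Unknown kernel.} Consider \eqref{eq:LR2}, for which $\bar\Lambda=1$. Put $s_*=\max\{s,r-1\}$ and $\gamma_*=2s_*/(4s_*+d)$. Take $\rho=n^{-\gamma_*}$, $\varepsilon=c\rho$ and $h_1=h_2\asymp\rho^{1/s_*}$. Then $\lambda_\varsigma$ is in the class, and $\|\zeta\|_{C^r}\le C\varepsilon h_1^{1-r}\le Cc$. So $1+\zeta$ is an admissible density for small $c$. Again $n^2\varepsilon^4V\le Cc^4$, and \eqref{eq:chi} applies.

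The two constructions give the lower bound with exponent $\min\{\gamma^{\rm K},\gamma_*\}$. If $r\ge s+1$, then $\gamma_*=\gamma_3\ge\gamma_1$. If $\sigma=s$ and $r<s+1$, then $\gamma_*=\gamma_1\ge\gamma_3$. In both cases this minimum equals $\gamma^{\rm U}$. Theorem \ref{theo:test} is proved.

\section{Proof of Theorem \ref{theo:ball}}\label{app:D}

Take $\sigma=s$ and $\gamma=\gamma^{\rm K}$. This is also $\gamma^{\rm U}$ when $r\ge(2s+1)d$. The condition of the theorem is equivalent to $s'/(2s'+d)\le\gamma$.

\paragraph{A preliminary estimator.} For $s_1\in\{s,s'\}$, let $\varepsilon=n^{-s_1/(2s_1+d)}$. The class $\Hc(s)\cap\Hc(s_1)$ contains an $\varepsilon$-net $\mathcal N$ for the sup-norm on $\T$, with $\log|\mathcal N|\le C\varepsilon^{-d/s_1}=Cn\varepsilon^2$ \cite[Theorem 2.7.1]{VW}. Put $w(u)=\omega(u)^2/u$. For $z=(u,y)\in\T$, define
$$\mathcal C_g(z,S)=\int_0^{S\wedge(1-u)}(wg^2)(z+t)\,\ud t-2(wg)(z+S)\,\one_{\{S<1-u\}},$$
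and let $\mathcal C_g=0$ for $z\notin\T$. Let $\widehat g_{s_1}$ minimize $\sum_{i=1}^n\mathcal C_g(W_i)$ over $g\in\mathcal N$.

The variables $X_i(g)=\mathcal C_g(W_i)-\mathcal C_\lambda(W_i)$ are uniformly bounded. Given $Z_i=z\in\T$, their mean is $\int_0^{1-u}\big(w(g-\lambda)^2\big)(z+t)\,G_\lambda(z,t)\,\ud t$. Integrating over $z$ produces a factor of order $v$ at the point $(v,y)$, and $vw(v)=\omega(v)^2$. Thus
$$\E[X_i(g)|\F_{i-1}]\asymp\|g-\lambda\|_\omega^2,\qquad\E[X_i(g)^2|\F_{i-1}]\le C\|g-\lambda\|_\omega^2 .$$
For small fixed $\theta,c>0$, it follows that
$$\E\,e^{-\theta\sum_iX_i(g)}\le e^{-cn\|g-\lambda\|_\omega^2},\qquad\E\,e^{\theta\sum_iX_i(g)}\le e^{Cn\|g-\lambda\|_\omega^2}.$$

Suppose that $\lambda\in\Hc(s)\cap\Hc(s_1)$, and let $g_0\in\mathcal N$ be within $\varepsilon$ of $\lambda$. By Markov's inequality and a union bound,
$$\prob\big(\|\widehat g_{s_1}-\lambda\|_\omega>C_2\varepsilon\big)\le e^{(C-\theta C_1)n\varepsilon^2}+|\mathcal N|\,e^{(\theta C_1-cC_2^2)n\varepsilon^2}.$$
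The first term bounds the probability that $\sum_iX_i(g_0)>C_1n\varepsilon^2$. The second bounds the probability that some $g\in\mathcal N$ with $\|g-\lambda\|_\omega>C_2\varepsilon$ has $\sum_iX_i(g)\le C_1n\varepsilon^2$. As $n\varepsilon^2\ge1$, the sum is at most $\alpha/3$ if we choose $C_1$ and then $C_2$ large enough.

\paragraph{Sufficiency.} Compute $\widehat g_s$ and $\widehat g_{s'}$ from the first half of the data. Both belong to $\Hc(s)$. Apply Proposition \ref{prop:cert} to each of them, on the second half and with $\alpha/3$ in place of $\alpha$. This gives two balls, with centers $\widehat g_{s_1}$ and radii $\widehat\varrho(\widehat g_{s_1})$. Keep the smaller one. With probability at least $1-2\alpha/3$, it contains $\lambda$ and its radius is at most
$$C\min_{s_1\in\{s,s'\}}\|\widehat g_{s_1}-\lambda\|_\omega+Cn^{-\gamma}.$$
Since $\gamma\ge s'/(2s'+d)>s/(2s+d)$, the ball is honest and adaptive.

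\paragraph{Necessity.} Suppose that $s'/(2s'+d)>\gamma$ and that honest and adaptive balls exist. Let $g$ be the constant $L/2$, which is interior to $\Hc(s)$ and belongs to $\Hc(s')$. For any $c>0$, reject $\lambda=g$ if the ball does not contain $g$ or has radius at least $cn^{-\gamma}/2$. For large $n$, the level of this test is at most $2\alpha$. If $\|\lambda-g\|_\omega\ge cn^{-\gamma}$, acceptance implies that the ball misses $\lambda$, which has probability at most $\alpha$. The sum of the errors is therefore at most $3\alpha<1$ for every $c$. This contradicts the second statement of Theorem \ref{theo:test}. \hfill$\Box$

\end{document}
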